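# COHESIVE FRACTURE WITH FATIGUE: QUASISTATIC EVOLUTION WITHOUT A PRESCRIBED CRACK PATH

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We study the antiplane model of cohesive fracture in which the dissipated energy density is a concave function $g$ of the cumulated variation of the jump. Crismale, Lazzaroni, and Orlando constructed quasistatic evolutions for cracks confined to a given surface. We construct them with no restriction on the crack path, in every dimension. The density may have an activation threshold, but it need not have one: continuous densities vanishing at the origin like a small power of $1/|\log\xi|$ are allowed. Some condition at the origin is necessary, since we show that for Dugdale's law an evolution with free crack path may fail to exist.

The proof shows that the cracks of the discrete-time evolutions neither wrinkle nor split in the limit. A randomised rounding of the competitors replaces the activation threshold when a crack is born. A Gronwall argument at each point of the crack then takes care of later times.

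## 1. INTRODUCTION

This paper concerns the quasistatic growth of a cohesive crack whose path is not known in advance, in a material affected by fatigue. For brittle materials, the model of Francfort and Marigo [14] has an existence theory with free crack path [13, 9]. In cohesive models the energy depends on the crack opening and on its history, and most existence results confine the crack to a given surface. In [11, 5] the memory variable is the maximal opening. Crismale, Lazzaroni, and Orlando [8], in connection with the model of [1], use instead the cumulated variation of the opening, so that small oscillations can break the material. They describe the case of a free path as out of reach.

Free cohesive cracks were studied in dimension one in [3], and in a large-domain limit leading to brittle fracture in [16]. The result closest to ours is due to Crismale and Friedrich [7]. They prove existence with free crack path in every dimension, for the maximal opening criterion. Their density is Lipschitz on $(0,\infty)$ and has an *activation threshold* $g(0^+)>0$, which plays a crucial role in their proof.

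We treat the fatigue model of [8], whose energy at time $t$ is
$$\frac12\int_\Omega|\nabla u(t)|^2\,dx+\int g(V_u(t))\,d\mathcal H^{n-1}.$$
Here $V_u(t)$ is the variation of the jump $[u]$ on $[0,t]$, and $u(t)$ may jump anywhere. We prove that quasistatic evolutions exist if $g$ is bounded and concave and
$$\xi\mapsto|\log\xi|^{1/15}g(\xi)\quad\text{is nonincreasing near }0.\tag{1.1}$$
This includes the concave densities of [7], and also densities with $g(0^+)=0$. To our knowledge, this is the first existence result for free cohesive cracks in dimension $n\ge2$ with fatigue, and the first without an activation threshold for any memory variable.

One would like to allow every concave density, in particular those of [8], which have a finite slope at the origin. That statement is false (Proposition 2.3). A gap remains between our positive and negative results. We do not decide the case $g(\xi)=\xi^\alpha$ near $0$, with $0<\alpha<1$, nor that of strictly concave densities with finite slope. The exponent in (1.1) is not meant to be optimal.

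The main difficulty was identified in [7]. The cracks of the discrete-time evolutions might wrinkle, or split into nearly parallel sheets. They would then be more expensive to open than their limit, and stability would be lost. We follow the general plan of [7]: rule out this waste of energy when the crack first appears, propagate the information in time, and only then prove stability. Without a threshold, however, a crack may appear with an arbitrarily small opening and at almost no cost, so the waste could be invisible in the energy balance. We overcome this with two estimates. The first bounds the energy spent on very small openings, with a logarithmic rate. The second shows that the extra cost of opening a crack is at most linear in the energy already wasted. Under (1.1) the resulting amplification is slower than the rate in the first estimate.

The model and the results are stated in Section 2. Section 3 contains the tools on sequences of functions with jumps, and Section 4 deals with the discrete-time evolutions. In Section 5 we pass to the limit in the stability condition. The proofs are concluded in Section 6.

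## 2. ASSUMPTIONS ON THE MODEL AND STATEMENT OF THE MAIN RESULT

**Notation.** Let $n\ge2$ and $\mathcal H:=\mathcal H^{n-1}$. On surfaces, "a.e." refers to $\mathcal H$. The norm and the scalar product of $L^2(\Omega)$ are denoted by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Measures are regarded as measures on $\overline\Omega$, and $\rightharpoonup$ denotes their weak* convergence. For $SBV$, $GSBV$, and Caccioppoli partitions we refer to [2]. The function $|[v]|$ is set equal to $0$ outside the jump set $J_v$.

**The surface energy density.** We assume:

- (g1) $g\colon[0,\infty)\to[0,\infty)$ is concave and nondecreasing, $g(0)=0$, and $\kappa:=g(\infty):=\sup g\in(0,\infty)$;
- (g2) there is $\xi_0\in(0,1/e)$ such that $|\log\xi|^{1/15}g(\xi)$ is nonincreasing on $(0,\xi_0]$.

Condition (g2) holds if $g(\xi)=c|\log\xi|^{-\alpha}$ near $0$, with $0<\alpha\le1/15$. It also follows from

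- (g2′) $g(0^+)>0$ and $g$ is Lipschitz on $(0,\infty)$.

For $a,b\in[0,\infty]$ we set
$$\delta(a,b):=g(a+b)-g(a).$$
This function is nonincreasing in $a$, concave and nondecreasing in $b$, and $\delta(a,b)\le g(b)$.

**Reference configuration and boundary conditions.** Let $\Omega\subset\Omega'$ be bounded Lipschitz domains in $\mathbb R^n$. We set $\partial_D\Omega:=\Omega'\cap\partial\Omega$ and $X:=\Omega\cup\partial_D\Omega$. Unless otherwise indicated, bulk integrals are taken over $\Omega$ and surface integrals over $X$.

Let $\mathscr V$ be the set of real-valued $v\in GSBV(\Omega')$ with
$$\int_{\Omega'}|\nabla v|^2\,dx+\int_{J_v}g(|[v]|)\,d\mathcal H<\infty.\tag{2.1}$$
It is contained in the space $GBV_\star$ of Dal Maso and Toader. By [10, Section 3], $\mathscr V$ is a vector space, gradients and jumps are linear on it, and its elements have finite traces. We put
$$\mathscr V_0:=\{v\in\mathscr V:\ v=0\text{ a.e. in }\Omega'\setminus\Omega\},\qquad\mathscr A(w):=w+\mathscr V_0 .$$

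For some $p\ge2$, the boundary datum and the initial displacement satisfy
$$w\in AC([0,T];W^{1,p}(\Omega')),\qquad u_0\in\mathscr A(w(0)),\qquad\nabla u_0\in L^p(\Omega;\mathbb R^n).\tag{2.2}$$

**Variation of jumps and initial data.** The initial memory is a Borel function $V_0\colon X\to[0,\infty]$, vanishing outside a countably rectifiable set, with
$$V_0\ge|[u_0]|\quad\text{a.e.},\qquad\int g(V_0)\,d\mathcal H<\infty.\tag{2.3}$$
Given $u\colon[0,T]\to\mathscr V$ and a finite set $F=\{0=s_0<\dots<s_j\}$, let
$$V_u^F:=V_0+\sum_{i=1}^j|[u(s_i)-u(s_{i-1})]|.$$
Suppose that $\sup_F\int g(V_u^F)\,d\mathcal H<\infty$. Taking an increasing maximising sequence of sets $F$, one sees that all the $V_u^F$ vanish a.e. outside a single $\sigma$-finite set. Hence we may define, as in [8],
$$V_u(t):=\operatorname{ess\,sup}\{V_u^F:\ F\subset[0,t]\}.$$

**Definition of quasistatic evolution.** The following is [8, Definition 2.6] with the constraint on the jump set removed.

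**Definition 2.1.** A function $u\colon[0,T]\to\mathscr V$ with $\sup_F\int g(V_u^F)\,d\mathcal H<\infty$ is a *quasistatic evolution* with data $(u_0,V_0,w)$ if $u(0)=u_0$ and the following hold for every $t\in[0,T]$.

(GS) *Global stability*: $u(t)\in\mathscr A(w(t))$ and, for every $\widetilde u\in\mathscr A(w(t))$,
$$\tfrac12\|\nabla u(t)\|^2+\int g(V_u(t))\,d\mathcal H\le\tfrac12\|\nabla\widetilde u\|^2+\int g\big(V_u(t)+|[\widetilde u-u(t)]|\big)\,d\mathcal H.$$

(EB) *Energy-dissipation balance*: with $\mathcal E_0:=\frac12\|\nabla u_0\|^2+\int g(V_0)\,d\mathcal H$,
$$\tfrac12\|\nabla u(t)\|^2+\int g(V_u(t))\,d\mathcal H=\mathcal E_0+\int_0^t\langle\nabla u(s),\nabla\dot w(s)\rangle\,ds.$$

We call $(u_0,V_0)$ *globally stable* if it satisfies the inequality in (GS) at $t=0$.

**Statement of the main result.** Fix subdivisions $0=t_k^0<\dots<t_k^k=T$ whose mesh tends to $0$. Starting from $(u_k^0,V_k^0):=(u_0,V_0)$, let
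$$u_k^i\in\operatorname*{argmin}_{u\in\mathscr A(w(t_k^i))}\Big\{\tfrac12\|\nabla u\|^2+\int g\big(V_k^{i-1}+|[u-u_k^{i-1}]|\big)\,d\mathcal H\Big\},\qquad V_k^i:=V_k^{i-1}+|[u_k^i-u_k^{i-1}]|.\tag{2.4}$$
We denote by $u_k(t)$, $V_k(t)$, $w_k(t)$ the values of $u_k^i$, $V_k^i$, $w(t_k^i)$ at the last node $t_k^i\le t$.

**Theorem 2.2** (Existence and approximation with free crack path). *Assume (g1), (2.2), and (2.3), and let $(u_0,V_0)$ be globally stable. Assume also either (g2) and $p>2$, or (g2′) and $p=2$.*

*Then the problems (2.4) have solutions. For any choice of solutions there are a subsequence, independent of $t$, and a quasistatic evolution $u$ with data $(u_0,V_0,w)$ such that, for every $t\in[0,T]$,*
$$\nabla u_k(t)\to\nabla u(t)\ \text{ strongly in }L^2(\Omega;\mathbb R^n),\qquad g(V_k(t))\,\mathcal H\rightharpoonup g(V_u(t))\,\mathcal H.$$
*The maps $t\mapsto\nabla u(t)\in L^2$ and $t\mapsto g(V_u(t))\in L^1(X;\mathcal H)$ are continuous outside a countable set.*

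The next result shows that (g2) cannot be replaced by the finite slope condition of [8]. It reflects the known relaxation of such energies towards plasticity [4].

**Proposition 2.3.** *Let $g$ satisfy (g1) and $g(\xi)=\xi$ on $[0,\xi_1]$, as for Dugdale's law $\min\{\xi,\xi_1\}$. Let $\Omega=B_\varrho(0)\Subset\Omega'$ with $4\varrho\le\xi_1$, and let $T=1$, $w(t)=(1+t)x_n$, $u_0=x_n$, $V_0=0$. Then $(u_0,V_0)$ is globally stable, but there is no quasistatic evolution with these data.*

*Remark* 2.4. A density $g_\Gamma$ as in [8], independent of $x$, can still be placed on a given interface $\Gamma$ inside the breakable body. Take $g(\xi)=c|\log\xi|^{-1/15}$ for $0<\xi\le e^{-2}$ with $c$ large, $g(e^{-2}+\xi)=g(e^{-2})+g_\Gamma(\xi)$, and $V_0=e^{-2}1_\Gamma$.

**Guidelines for the proof of the main result.** At a point $x$ of the limit crack we compare three quantities:

- the cumulated limit opening $a$;
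- the density $m$ of the limit of the dissipated energies;
- the cheapest cost $\phi(b)$ of producing a further opening $b$ near $x$ in the discrete configurations.

Stability passes to the limit if $\phi(b)\le\delta(a,b)$. Lemma 3.3 proves this inequality up to an error linear in the excess $m-g(a)$. Conversely, Lemma 5.2 bounds the increments of $m$ by $\phi$, and shows that openings smaller than $e^{-2L}$ contribute almost nothing. Its total error is of order $L^{-1/7}$. In the proof of Proposition 5.1 we combine the two estimates and check that the error is amplified at most by $L^{0.141}$. Since $0.141<1/7$, the excess vanishes as $L\to\infty$.

## 3. PRELIMINARY RESULTS ABOUT SEQUENCES WITH JUMPS

**Rounding.** For $v\in\mathscr V$, $q>0$, and $\theta\in(0,1)$, let $v_\theta:=q\lfloor v/q+\theta\rfloor$. Then $|v_\theta-v|\le q$, and the mean of $v_\theta$ with respect to $\theta$ is $v$. On $J_v$, the jump $[v_\theta]\in q\mathbb Z$ is zero or has the sign of $[v]$, and its mean is $[v]$. The coarea formula, applied to the truncations of $v$, gives for every Borel set $B$
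$$\int_0^1\int_{B\setminus J_v}|[v_\theta]|\,d\mathcal H\,d\theta=\int_B|\nabla v|\,dx.\tag{3.1}$$
Consequently
$$\int_0^1\mathcal H(J_{v_\theta})\,d\theta\le\frac1q\int_{\Omega'}|\nabla v|\,dx+\int_{J_v}\min\{|[v]|/q,1\}\,d\mathcal H.\tag{3.2}$$
Thus, for a.e. $\theta$, the function $v_\theta$ is constant on the sets of a Caccioppoli partition and belongs to $\mathscr V$.

**Compactness.** We have no $L^\infty$ bound, since truncating a displacement may increase the variation of its jump. We therefore use a variant of the compactness results of [15, 6, 12].

**Lemma 3.1.** *Let $v_k\in\mathscr V_0$ have bounded energy (2.1). Up to a subsequence, there are $v\in\mathscr V_0$, a Caccioppoli partition $(P_i)_{i\ge0}$ of $\Omega'$ with $\Omega'\setminus\Omega\subset P_0$, and constants $c_k^i$, such that:*

- *$c_k^0=0$, and $|c_k^i-c_k^j|\to\infty$ for $i\ne j$;*
- *$v_k-c_k^i\to v$ in measure on $P_i$;*
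- *$\nabla v_k\to\nabla v$ weakly in $L^2$.*

*Proof.* By (3.2) with $q=1$, there are partitions $(O_k^j)_j$ with bounded total perimeter, and integers $d_k^j$, such that $|v_k-d_k^j|\le1$ on $O_k^j$. Order the sets by volume. By [2, Theorem 4.19], a subsequence of these partitions converges in measure to a Caccioppoli partition. We may assume that each of the sequences $|d_k^j|$ and $|d_k^j-d_k^l|$ is either bounded or divergent.

Group the indices $j$ whose sequences have bounded difference. In each group choose one sequence $c_k^i$, taking $c_k^0=0$ for the group of bounded sequences. Let $P_k^i$ and $P_i$ be the corresponding unions of sets. The functions $y_k:=v_k-\sum_ic_k^i1_{P_k^i}$ are bounded in measure. Their energy is bounded because $g\le\kappa$.

Since $g(\xi)/\xi\to\infty$ as $\xi\to0$, the closure and compactness theorems in $SBV$ [2, Theorems 4.7 and 4.8] apply to every truncation of $y_k$. A diagonal argument gives $y_k\to v\in\mathscr V$ in measure, with $\nabla v_k=\nabla y_k\to\nabla v$ weakly. The assertions on $\Omega'\setminus\Omega$ hold because $v_k$ vanishes there. $\square$

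In this situation we write $v_k\rightsquigarrow v$. The *limit jump* $\gamma$ of the sequence is $\infty$ on $\bigcup_i\partial^*P_i$ and $[v]$ elsewhere. For two limit jumps we set $|\gamma'-\gamma|:=\infty$ wherever one of them is infinite. For constant sequences we always use the trivial partition.

Whenever a difference $v_k$ of two such sequences occurs in this section, we assume that $|\nabla v_k|^2\mathcal L^n$ and $g(|[v_k]|)\mathcal H$ converge weakly*.

**Sheets and blow-up.** A *sheet* is a compact subset $\Gamma$ of a Lipschitz graph $\Sigma$, contained either in $\Omega$ or in $\partial_D\Omega$. In the second case we require that the supergraph $\Sigma^+$ coincide with $\Omega$ near $\Gamma$. Up to a null set, every countably rectifiable subset of $X$ is a countable disjoint union of sheets.

At a point $x\in\Gamma$ where $\Sigma$ has a tangent plane, we use coordinates $y=(y',y_n)$ centred at $x$, with $e_n$ the normal pointing into $\Sigma^+$. We write
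$$C_r:=\{|y'|<r,\ |y_n|<r\},\qquad C_r^\pm:=C_r\cap\{\pm y_n>0\},\qquad\operatorname{Lim}:=\limsup_{r\to0}\,\limsup_{k\to\infty},$$
and denote by $\pi_r$ the area of an $(n-1)$-dimensional disc of radius $r$. If $\lambda$ is a finite measure, then for a.e. $x\in\Gamma$
$$\frac{\lambda(\overline C_r)}{\pi_r}\to\frac{d\lambda}{d(\mathcal H\llcorner\Gamma)}(x)<\infty,\qquad\lambda(B_{2r}(x)\setminus\Gamma)=o(\pi_r).\tag{3.3}$$

Let $v_k\rightsquigarrow v$. By the local structure of Caccioppoli partitions [2, Theorem 4.17], at a.e. $x\in\Gamma$ each half-cylinder $C_r^\pm$ is asymptotically filled by one set $P_{i^\pm}$. The constants $c_k^\pm:=c_k^{i^\pm}+v^\pm(x)$ then satisfy
$$\operatorname{Lim}\ r^{-n}\int_{C_r^\pm}\min\{|v_k-c_k^\pm|,1\}\,dy=0,\qquad c_k^-=0\ \text{ if }x\in\partial_D\Omega.\tag{3.4}$$
Property (3.4) is inherited by the difference of two sequences with limit jumps $\gamma'$ and $\gamma$. For this difference, $|c_k^+-c_k^-|\to|\gamma'-\gamma|(x)$ whenever $\gamma(x)$ is finite.

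**Effective cost and transfer of jumps.** A family of sets of finite perimeter $E_{r,k}\subset C_r\cap\Omega$ *separates at $x$* if $\operatorname{Lim}r^{-n}|E_{r,k}\triangle C_r^+|=0$.

Let $\psi_k\colon X\times[0,\infty]\to[0,\kappa]$ be Borel functions such that $\psi_k(y,\cdot)$ is concave, nondecreasing, and bounded above by $g$. Their *effective cost* is
$$\Psi(x,b):=\inf\ \operatorname{Lim}\ \frac1{\pi_r}\int_{C_r\cap\partial^*E_{r,k}}\psi_k(y,b)\,d\mathcal H(y),$$
where the infimum runs over all separating families. It plays the role of the limit surface densities in [17, 7]. The choice $E_{r,k}=C_r\cap\Sigma^+$ shows that $\Psi(x,b)\le\sup_{k,y}\psi_k(y,b)$. By concavity, the right limit $\Psi(x,b^+)$ equals $\Psi(x,b)$ for $0<b<\infty$. We set $\Psi(x,\infty^+):=\Psi(x,\infty)$.

The next lemma adapts the reflection argument of Francfort and Larsen [13].

**Lemma 3.2.** *Let $v_k$ be the difference of two sequences with limit jumps $\gamma'$ and $\gamma$, and let $b:=|\gamma'-\gamma|$. Let $A$ be a Borel subset of a finite disjoint union of sheets. Let $h\in L^1(A;\mathcal H)$ satisfy $h(x)\ge\Psi(x,b(x)^+)$ a.e. Let $U\supset A$ be open and $\varepsilon>0$.*

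*Then there are an open set $S$, compact sets $S_k$ with $S\subset S_k\subset U$, and functions $\widetilde v_k\in\mathscr V_0$ equal to $v_k$ outside $S_k$, such that $\mathcal H(A\setminus S)\le\varepsilon$, $|S_k|\le\varepsilon$, and*
$$\limsup_k\int_{S_k}|\nabla\widetilde v_k|^2\,dx\le\varepsilon,\qquad\limsup_k\int_{S_k}\psi_k(y,|[\widetilde v_k]|)\,d\mathcal H\le\int_Ah\,d\mathcal H+\varepsilon.$$

*Proof.* Let $\lambda$ be the limit of $\lambda_k:=|\nabla v_k|^2\mathcal L^n+g(|[v_k]|)\mathcal H$, and fix $\tau\in(0,1/6)$. Let $x\in A$ satisfy (3.3) and (3.4), and be a Lebesgue point of $1_A$ and $h1_A$ on $\Sigma$. Choose $\beta>0$ and a separating family $E=E_{r,k}$ with
$$\operatorname{Lim}\ \pi_r^{-1}\int_{C_r\cap\partial^*E}\psi_k(y,b(x)+3\beta)\,d\mathcal H<h(x)+\tau.$$

For $s\in(\tau r,2\tau r)$ consider the two discs $\{|y'|<r,\ y_n=\pm s\}$. Let $N$ be the subset of these discs where $|v_k-c_k^\pm|>\beta$ or $1_E\ne1_{C_r^+}$. By Fubini's theorem we can choose $s=s_{r,k}$ so that $\operatorname{Lim}\mathcal H(N)/\pi_r=0$, and so that the traces of $v_k$ and $1_E$ on the discs coincide with their restrictions.

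Let $T_k^\pm$ be the projection of $\mathbb R$ onto $[c_k^\pm-\beta,c_k^\pm+\beta]$. In the slab $S_{r,k}:=\{|y'|\le r,\ |y_n|\le s\}$ we replace $v_k$ by
$$\widetilde v_k(y):=\begin{cases}T_k^+\big(v_k(y',2s-y_n)\big)&\text{if }y\in E,\\ T_k^-\big(v_k(y',-2s-y_n)\big)&\text{if }y\notin E.\end{cases}$$
If $x\in\partial_D\Omega$ and $r$ is small, the second expression is zero. Since $E\subset\Omega$, the new function belongs to $\mathscr V_0$.

The reflections use only the values of $v_k$ in $W:=\{|y'|\le r,\ \tau r\le|y_n|\le6\tau r\}$. For small $r$ this compact set does not meet $\Gamma$, so $\operatorname{Lim}\lambda_k(W)/\pi_r=0$. The quantity $\lambda_k(W)$ bounds both the Dirichlet integral of $\widetilde v_k$ in the slab and the cost of the reflected jumps. The other jumps in the slab lie:

- on $N$;
- on the lateral boundary, whose area is at most $C\tau\pi_r$;
- on $\partial^*E$, where their amplitude is at most $b(x)+3\beta$ for large $k$.

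Hence, for all small $r$,
$$\limsup_k\int_{S_{r,k}}|\nabla\widetilde v_k|^2\,dy\le\tau\pi_r,\qquad\limsup_k\int_{S_{r,k}}\psi_k(y,|[\widetilde v_k]|)\,d\mathcal H\le(h(x)+C\tau)\pi_r.$$

The slab contains $S_r:=\{|y'|<r,\ |y_n|<\tau r\}$ and lies in the ball $B:=\overline B_{(1+2\tau)r}(x)$. For small $r$ we have $B\subset U\cap\Omega'$, $|B|\le\tau\pi_r$, and
$$\mathcal H(A\cap S_r)\ge\tfrac12\pi_r,\qquad\mathcal H(A\cap B\setminus S_r)\le C\tau\pi_r,\qquad\int_{A\cap S_r}h\,d\mathcal H\ge(h(x)-\tau)\pi_r.$$
By the Vitali–Besicovitch theorem, finitely many disjoint balls of this kind cover $A$ up to measure $\tau$. We modify $v_k$ in each of them, and let $S$ and $S_k$ be the unions of the corresponding slabs. The sum of the numbers $\pi_r$ is at most $2\mathcal H(A)$, so the conclusion follows for small $\tau$. $\square$

**Effective cost and excess of energy.** Under (g2) we define $G(\xi):=|\log\xi|^{-1/15}$ on $(0,\xi_0]$ and $G(\xi):=G(\xi_0)\xi/\xi_0$ for $\xi>\xi_0$. Under (g2′) we take instead $G(\xi):=1+\xi\operatorname{Lip}(g)/g(0^+)$, with any positive Lipschitz constant. In both cases $G$ is increasing, $g/G$ is nonincreasing, and $\xi G'(\xi)/G(\xi)$ is nondecreasing.

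For $0<a<\infty$ and $b\in[0,\infty]$ put
$$\omega(a,b):=\min\Big\{\frac{G(a+b)}{G(a)}-1,\ \frac\kappa{g(a)}\Big\},\qquad\chi(a):=g(a)-a\,g'_-(a),$$
where $g'_-$ is the left derivative. The function $\chi$ is positive, nondecreasing, and left-continuous. Moreover,
$$\frac\zeta a\,\delta(\zeta,b)\le\omega(a,b)\,g(\zeta)\qquad\text{for }0<\zeta\le a.\tag{3.5}$$
Indeed, by concavity the left-hand side is at most $g(\zeta(1+b/a))-g(\zeta)$. By the properties of $G$, this is at most $g(\zeta)\big(G(a+b)/G(a)-1\big)$. The other bound follows from $\zeta/a\le g(\zeta)/g(a)$.

**Lemma 3.3.** *Let $z_k^i\rightsquigarrow z^i$ with limit jumps $\gamma^i$, for $i=0,\dots,j$, where $z_k^0$ does not depend on $k$. Let $V_0$ and $V_k$ be nonnegative Borel functions with*
$$V_k\ge V_0+\sum_{i=1}^j|[z_k^i-z_k^{i-1}]|,\qquad g(V_k)\mathcal H\rightharpoonup\mu.$$
*Set $\bar a:=V_0+\sum_i|\gamma^i-\gamma^{i-1}|$. Given a sheet $\Gamma$, let $m:=d\mu/d(\mathcal H\llcorner\Gamma)$, and let $\phi$ be the effective cost of $\delta(V_k(y),b)$.*

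*Then, for a.e. $x\in\Gamma$, we have $m(x)\ge g(\bar a(x))$ and*
$$\phi(x,b)\le\delta\big((1-\varepsilon)a,b\big)+\frac{2g(a)}{\chi(\varepsilon a/2)}\,\omega(a,b)\,\big(m(x)-g(a)\big)\tag{3.6}$$
*for every finite $a\in(0,\bar a(x)]$, every $\varepsilon\in(0,1)$, and every $b\in[0,\infty]$.*

*Proof.* Let $v_k^i:=z_k^i-z_k^{i-1}$. Let $x$ satisfy (3.4) for each $v_k^i$, and (3.3) for $\mu$ and for the limits of $|\nabla v_k^i|^2\mathcal L^n$. Let it also be a point of approximate continuity of $V_01_\Gamma$ on $\Sigma$. By left-continuity we may assume $0<a<\bar a(x)$. We write $o(1)$ for quantities whose absolute value has $\operatorname{Lim}$ equal to $0$.

*Step 1: a function recording the history.* Discard the indices following the first $i$ with $\gamma^i(x)=\infty$, if there is one. Choose $a_0=0$ if $V_0(x)=0$, and $0<a_0<V_0(x)$ otherwise, in such a way that $a<a_0+\sum_i|\gamma^i-\gamma^{i-1}|(x)$. Define
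$$f_k:=\min\Big\{a,\ a_01_{\Sigma^+}+\sum_i|v_k^i-c_k^{i,-}|\Big\}\in SBV(C_r;[0,a]).$$
This function vanishes outside $\Omega$. By (3.4), and by (3.3) together with Hölder's inequality,
$$r^{-n}\int_{C_r}|f_k-a1_{C_r^+}|\,dy=o(1),\qquad\pi_r^{-1}\int_{C_r}|\nabla f_k|\,dy=o(1).\tag{3.7}$$

Let $f^-<f^+$ be the traces of $f_k$ on its jump set, and let $\zeta:=f^+-f^-$. Then $\zeta\le V_k$ outside the set $Z:=\{y\in\Sigma:V_0(y)<a_0\}$, which has density $0$ at $x$. Denote by $I(\cdot)$ the integral over $C_r\cap J_{f_k}\setminus Z$, divided by $\pi_r$. We claim that, for every nondecreasing Lipschitz function $H$,
$$I(g(\zeta))\le m(x)+o(1),\qquad I\big(H(f^+)-H(f^-)\big)\ge H(a)-H(0)-o(1),\tag{3.8}$$
$$\phi(x,b)\le\operatorname{Lim}\ I\Big(\frac\zeta a\,\delta(\zeta,b)\Big).\tag{3.9}$$

The first inequality follows from (3.3). The second follows from (3.7) and the lower semicontinuity of the total variation, applied to $H\circ f_k$ rescaled to $C_1$.

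For (3.9), consider the sets $E_\theta:=\{f_k>\theta\}$, $\theta\in(0,a)$. By the coarea formula and (3.7), the mean over $\theta$ of $\pi_r^{-1}\int_{C_r\cap\partial^*E_\theta}\delta(V_k,b)\,d\mathcal H$ is at most $I(\frac\zeta a\delta(\zeta,b))+o(1)$. The mean of $r^{-n}|E_\theta\triangle C_r^+|$ is $o(1)$. By Markov's inequality, this last quantity is $o(1)$ for all $\theta$ outside a set of measure $o(1)$. Among these levels we select one whose cost is at most $1+o(1)$ times the mean. The selected sets separate at $x$, and (3.9) follows.

*Step 2: incomplete jumps waste energy.* Let $d:=\varepsilon a/2$ and $c:=\chi(d)/g(a)\le1$. We have
$$\delta(d,\zeta)\le(1-c)\,g(\zeta)\qquad\text{for }0<\zeta\le a.$$
For $\zeta\le d$ this follows from $\delta(d,\zeta)\le\zeta g_-'(d)\le g(\zeta)\,d\,g'_-(d)/g(d)$. For $\zeta\ge d$ it follows from $\delta(d,\zeta)=g(\zeta)+\delta(\zeta,d)-g(d)\le g(\zeta)-\chi(d)$.

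The function $\hat g(\xi):=\min\{g(\xi),\xi g(d)/d\}$ is concave and Lipschitz, and equals $g$ on $[d,\infty)$. Take $H(\xi):=\frac12(\hat g(\xi)-\hat g(a-\xi))$. Then $H(a)-H(0)=g(a)$ and
$$H(f^+)-H(f^-)=\tfrac12\big[\hat g(f^-+\zeta)-\hat g(f^-)\big]+\tfrac12\big[\hat g(a-f^++\zeta)-\hat g(a-f^+)\big].$$
Each bracket is at most $g(\zeta)$. If $\zeta<(1-\varepsilon)a$, then one of $f^-$ and $a-f^+$ exceeds $d$, and the corresponding bracket is at most $(1-c)g(\zeta)$.

Split $I(g(\zeta))=m_1+m_2$ according to whether $\zeta\ge(1-\varepsilon)a$ or not. By (3.8),
$$m_1+m_2\le m(x)+o(1),\qquad g(a)\le m_1+(1-c/2)\,m_2+o(1).$$
Hence $m(x)\ge g(a)$, which proves the first assertion, and $m_2\le\frac2c(m(x)-g(a))+o(1)$.

*Step 3: conclusion.* Write $\omega=\omega(a,b)$ and $\delta_\varepsilon=\delta((1-\varepsilon)a,b)$. For $\zeta\ge(1-\varepsilon)a$ we have $\frac\zeta a\delta(\zeta,b)\le\delta_\varepsilon\,g(\zeta)/g(a)$. Together with (3.5), this gives
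$$I\Big(\frac\zeta a\delta(\zeta,b)\Big)\le\min\Big\{\omega,\frac{\delta_\varepsilon}{g(a)}\Big\}m_1+\omega m_2\le\delta_\varepsilon+\omega\max\{m_1+m_2-g(a),\,m_2\}.$$
Step 2 and (3.9) now yield (3.6). $\square$

If $V_0$ vanishes outside a countably rectifiable set, then so does $\bar a$. Decomposing that set into sheets, we obtain
$$g\Big(V_0+\sum_i|[z^i-z^{i-1}]|\Big)\mathcal H\le g(\bar a)\,\mathcal H\le\mu.\tag{3.10}$$

## 4. DISCRETE-TIME EVOLUTIONS

We use the notation
$$z_k:=u_k-w_k,\qquad\sigma_k:=\nabla u_k|_\Omega,\qquad\mu_k(t):=g(V_k(t))\mathcal H,\qquad Q(\sigma,\xi):=\sigma\cdot\xi+\tfrac12|\xi|^2,$$
and $\mathcal E_k(t):=\frac12\|\sigma_k(t)\|^2+\mu_k(t)(X)$.

**Proposition 4.1.** *The problems (2.4) have solutions, and $\mathcal E_k(t)\le C$. For every $t$ and every $\varphi\in\mathscr V_0$,*
$$0\le\int Q(\sigma_k(t),\nabla\varphi)\,dx+\int\delta(V_k(t),|[\varphi]|)\,d\mathcal H.\tag{4.1}$$
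*For $s\le t$, as $k\to\infty$,*
$$\mathcal E_k(t)\le\mathcal E_k(s)+\int_s^t\langle\sigma_k(r),\nabla\dot w(r)\rangle\,dr+o(1).\tag{4.2}$$

*Proof.* By induction, $V_k^{i-1}\ge|[u_k^{i-1}]|$. Hence a minimising sequence for (2.4) has bounded energy (2.1). After subtracting the boundary datum, we apply Lemma 3.1, and then (3.10) with $j=1$ and $V_k^{i-1}$ in place of $V_0$. This gives a minimiser.

The rest is as in [8, Proposition 4.1]. Minimality and the inequality $V_k^{i-1}+|[u_k^i+\varphi-u_k^{i-1}]|\le V_k^i+|[\varphi]|$ give (4.1). For $i=0$, (4.1) is the stability of the initial data. Comparison with $u_k^{i-1}+w(t_k^i)-w(t_k^{i-1})$ gives
$$\mathcal E_k(t_k^i)\le\mathcal E_k(t_k^{i-1})+\int_{t_k^{i-1}}^{t_k^i}\langle\sigma_k,\nabla\dot w\rangle\,dr+\frac12\Big(\int_{t_k^{i-1}}^{t_k^i}\|\nabla\dot w\|\,dr\Big)^2.$$
The sum over $i$ of the last terms tends to $0$. Summing, we obtain first the uniform bound and then (4.2). $\square$

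The next lemma is our substitute for the activation threshold. In the region where a competitor is rounded, the cost of its small jumps becomes linear in their amplitude.

**Lemma 4.2.** *Let $q>0$ and let $\eta\colon\mathbb R^n\to[0,1]$ be Lipschitz. Set $\psi_k(y,b):=\min\{\delta(V_k(t;y),b),\kappa b/q\}$. Then, for every $\varphi\in\mathscr V_0$,*
$$\begin{aligned}0\le{}&\int(1-\eta)\,Q(\sigma_k(t),\nabla\varphi)\,dx+\frac\kappa q\int_{\{\eta>0\}}|\nabla\varphi|\,dx+\frac{q^2}2\int|\nabla\eta|^2\,dx\\&+\int_{\{\eta<1\}}\delta(V_k(t),|[\varphi]|)\,d\mathcal H+\int_{\{\eta=1\}}\psi_k(y,|[\varphi]|)\,d\mathcal H.\end{aligned}$$

*Proof.* We test (4.1) with $\varphi+\eta(\varphi_\theta-\varphi)\in\mathscr V_0$ and integrate over $\theta\in(0,1)$.

The gradient of the test function is $(1-\eta)\nabla\varphi+(\varphi_\theta-\varphi)\nabla\eta$. Since $\varphi_\theta-\varphi$ has mean zero and is bounded by $q$, the bulk term is bounded by the first and third integrals.

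Outside $J_\varphi$ the test function jumps only on $J_{\varphi_\theta}\cap\{\eta>0\}$, at a cost of at most $\kappa\le\kappa|[\varphi_\theta]|/q$ per unit area. By (3.1) this accounts for the second integral.

On $J_\varphi$ the amplitude of the jump is $(1-\eta)|[\varphi]|+\eta|[\varphi_\theta]|$, whose mean is $|[\varphi]|$. By Jensen's inequality the mean cost is at most $\delta(V_k(t),|[\varphi]|)$. Where $\eta=1$ the cost is also at most $\kappa|[\varphi_\theta]|/q$, whose mean is $\kappa|[\varphi]|/q$. $\square$

**Increments.** The measures $\mu_k(t)$ are nondecreasing in $t$. By Helly's theorem we may assume that $\mu_k(t)\rightharpoonup\mu(t)$ for every $t$. Let
$$\ell(t):=t+\int_0^t\|\nabla\dot w\|\,dr,\qquad\Lambda(t):=\ell(t)+\mu(t)(\overline\Omega).$$
For given $s<t$, the symbol $\Delta$ denotes the increment from $s$ to $t$. We set $v_k:=\Delta z_k$ and
$$\mathcal R_k(s,t):=\int Q(\sigma_k(s),\nabla v_k)\,dx+\Delta\mu_k(X).$$
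Note that
$$\sigma_k(s)+\nabla v_k=\sigma_k(t)-\nabla\Delta w_k,\qquad\delta(V_k(s),|[v_k]|)\,\mathcal H\le\Delta\mu_k.\tag{4.3}$$

**Lemma 4.3.** *There is $C>0$ such that, for all $s<t$,*
$$\limsup_k\big(\|\nabla v_k\|^2+\|\Delta\sigma_k\|^2\big)\le C\Delta\Lambda,\qquad\limsup_k\mathcal R_k(s,t)\le C\,\Delta\ell\,(\Delta\Lambda)^{1/2}.$$

*Proof.* By (4.2) and (4.3),
$$\mathcal R_k(s,t)\le\int_s^t\langle\sigma_k(r)-\sigma_k(t),\nabla\dot w(r)\rangle\,dr+\tfrac12(\Delta\ell)^2+o(1).\tag{4.4}$$
In particular $\mathcal R_k(s,t)\le C\Delta\ell+o(1)$. Testing (4.1) at time $s$ with $v_k/2$ gives $\frac14\|\nabla v_k\|^2\le\mathcal R_k(s,t)+\Delta\mu_k(X)$. This proves the first estimate. Inserting it in (4.4) and using Fatou's lemma, we obtain the second. $\square$

Extract a subsequence along which $\sigma_k(t)$ converges weakly on a countable dense set of times that contains $0$, $T$, and the jumps of $\Lambda$. By Lemma 4.3 we then have, for all $s<t$,
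$$\sigma_k(t)\to\sigma(t)\ \text{ weakly in }L^2,\qquad\|\sigma(t)-\sigma(s)\|^2\le C(\Lambda(t)-\Lambda(s)).\tag{4.5}$$

## 5. STABILITY IN THE CONTINUOUS-TIME LIMIT

**Construction of the evolution.** For $N\in\mathbb N$ let $F_N$ be the subdivision of $[0,T]$ into $N$ intervals on which $\ell$ has equal increments. Let $D\subset[0,T]$ be a countable set containing every $F_N$. By a diagonal argument we extract a subsequence such that, for all $s<t$ in $D$:

- $z_k(t)\rightsquigarrow z(t)$, with limit jump $\gamma(t)$;
- the measures $|\sigma_k(t)|^2\mathcal L^n$, $|\nabla v_k|^2\mathcal L^n$, and $g(|[v_k]|)\mathcal H$ converge weakly*.

At time $0$ the sequence $z_k(0)=u_0-w(0)$ is constant. For a finite set $F=\{0=s_0<\dots<s_j\}\subset D$ and for $t\in D$, we put
$$a^F:=V_0+\sum_i|\gamma(s_i)-\gamma(s_{i-1})|,\qquad a(t):=\sup\{a^F:\ F\subset D\cap[0,t]\}.$$

Fix a sheet $\Gamma$. Let $m(t):=d\mu(t)/d(\mathcal H\llcorner\Gamma)$, so that $m(0)=g(V_0)$. Let $\phi(t;x,b)$ be the effective cost of $\delta(V_k(t;y),b)$. It is nonincreasing in $t$ and at most $g(b)$.

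**Proposition 5.1.** *Let $t\in D$. For a.e. $x\in\Gamma$ and every $b\in[0,\infty]$,*
$$\phi(t;x,b)\le\delta(a(t;x),b).$$

**A localised energy inequality.** Fix a finite set $F\subset D$. For a large integer $R$, let $N:=R^2$ and $L:=R^7$. Let $0=t_0<\dots<t_J=T$ be the points of $F\cup F_N$, so that $J\le2N$. We write
$$m_j:=m(t_j),\qquad b_j:=|\gamma(t_j)-\gamma(t_{j-1})|,\qquad a_j:=V_0+b_1+\dots+b_j.$$

**Lemma 5.2.** *There is $q\ge e^{-L}$ with the following property. Let $h_j$ be Borel functions with $h_j(x)\ge\phi(t_{j-1};x,b_j(x))$ a.e. on $\Gamma$, and let*
$$\mathcal D_R:=\sum_{j=1}^J\Big(m_j-m_{j-1}-\min\{h_j,\kappa b_j/q\}\Big)^+.$$
*If $p>2$, then $\int_\Gamma\mathcal D_R\,d\mathcal H\le CL^{-1/7}$, with $C$ independent of $R$. If $p=2$, the integral tends to $0$ as $R\to\infty$.*

*Proof. Step 1: choice of the scales.* Let $U_\rho:=\{\operatorname{dist}(\cdot,\Gamma)<\rho\}$, so that $|U_\rho|\le C\rho$ for $\rho\le1$. Let $v_k^j:=z_k(t_j)-z_k(t_{j-1})$, let $\beta_j$ be the limit of $|\nabla v_k^j|^2\mathcal L^n$, and let $\beta:=\sum_j\beta_j$. By Lemma 4.3, $\beta(\overline\Omega)\le C$. Put
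$$Z_i:=\{2^{-i-1}\le\operatorname{dist}(\cdot,\Gamma)\le2^{-i}\},\qquad\Theta_l:=\sum_{i\ge l}2^{-(i-l)/2}\beta(Z_i)^{1/2}.$$
By Young's inequality for convolutions, $\sum_{l\ge0}\Theta_l^2\le C$. Hence $\Theta_l\le CL^{-1/2}$ for some $l\in[L,2L]$. We choose
$$\rho:=2^{-l},\qquad q:=R^{-3/2}\rho^{1/2}.$$
Then $q\ge e^{-L}$ for large $R$.

We apply Hölder's inequality in each layer $Z_i$, noting that the layers with large $i$ give a contribution that is small uniformly in $k$. We find
$$\sum_j\limsup_k\frac1q\int_{U_\rho}|\nabla v_k^j|\,dx\le\frac Cq\sum_{i\ge l}2^{-i/2}\sum_j\beta_j(Z_i)^{1/2}\le\frac Cq\,(J\rho)^{1/2}\,\Theta_l\le\frac CR.\tag{5.1}$$
Finally, let $\eta$ be a cut-off function with $\eta=1$ on $U_{\rho/2}$, $\eta=0$ outside $U_\rho$, and $|\nabla\eta|\le2/\rho$.

*Step 2: one time step.* Fix $j$ and write $s=t_{j-1}$, $t=t_j$, $v_k=v_k^j$. Let
$$h:=\min\{h_j,\kappa b_j/q\},\qquad A:=\{x\in\Gamma:\ \Delta m>h\}.$$
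Let $\psi_k$ be as in Lemma 4.2 at time $s$. Its effective cost satisfies $\Psi(x,b)\le\min\{\phi(s;x,b),\kappa b/q\}$. Therefore $\Psi(x,b_j(x)^+)\le h(x)$, including at the points where $b_j(x)=0$.

Lemma 3.2 with $U=U_{\rho/2}$ provides $\widetilde v_k$, $S$, and $S_k$. We apply Lemma 4.2 to $\widetilde v_k$ and estimate its terms as follows.

- Since $\eta=1$ on $S_k$, the first integral is the same for $\widetilde v_k$ and for $v_k$.
- We have $\limsup_k\int_{S_k}|\nabla\widetilde v_k|\,dx\le\varepsilon$.
- On $S_k$ the surface term is at most $\int_Ah\,d\mathcal H+\varepsilon+o(1)$.
- Outside $S_k$ the surface terms are at most $\Delta\mu_k(X)-\Delta\mu_k(S)$, by (4.3).

Since $S$ is open, $\liminf_k\Delta\mu_k(S)\ge\int_{A\cap S}\Delta m\,d\mathcal H$. Letting $k\to\infty$ and then $\varepsilon\to0$, we obtain
$$\int_\Gamma(\Delta m-h)^+\,d\mathcal H\le\limsup_k\Big[\mathcal R_k(s,t)-\int\eta\,Q(\sigma_k(s),\nabla v_k)\,dx+\frac\kappa q\int_{U_\rho}|\nabla v_k|\,dx\Big]+C\frac{q^2}\rho.$$

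*Step 3: summation over $j$.* By Lemma 4.3, the terms $\mathcal R_k$ contribute at most $CN^{-1}J^{1/2}\le C/R$. The terms with $|\nabla v_k|$ are controlled by (5.1), and $Jq^2/\rho\le2/R$. For the remaining terms, (4.3) gives
$$-\int\eta\,Q(\sigma_k(s),\nabla v_k)\,dx\le\frac12\int\eta\,\big(|\sigma_k(s)|^2-|\sigma_k(t)|^2\big)\,dx+C\|\nabla\Delta w_k\|_{L^2(\Omega\cap U_\rho)}.$$
The integrals on the right converge as $k\to\infty$, and their sum over $j$ telescopes. The total contribution is thus at most
$$\frac12\|\nabla u_0\|^2_{L^2(\Omega\cap U_\rho)}+C\int_0^T\|\nabla\dot w\|_{L^2(\Omega\cap U_\rho)}\,dr.$$
This tends to $0$ as $R\to\infty$. If $p>2$, it is at most $C\rho^{1/2-1/p}\le C/R$. Since $1/R=L^{-1/7}$, the proof is complete. $\square$

**Propagation in time.** We now combine Lemmas 3.3 and 5.2 at each point of $\Gamma$.

*Proof of Proposition 5.1.* We first treat the case of (g2) and $p>2$. Fix a finite set $F\subset D\cap[0,t]$ containing $0$, and let $\varepsilon:=2/L$. By Lemma 3.3, the excess
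$$Y_j:=m_j-g(a_j)$$
is nonnegative. Where $e^{-2L}\le a_j<\infty$ we put
$$K_j:=\frac{2g(a_j)}{\chi(a_j/L)},\qquad\omega_j:=\omega(a_j,b_{j+1}),\qquad h_{j+1}:=\delta\big((1-\varepsilon)a_j,b_{j+1}\big)+K_j\omega_jY_j.$$
Elsewhere we put $h_{j+1}:=g(b_{j+1})$. By (3.6) these functions are admissible in Lemma 5.2. Since $0.141<1/7$, Fatou's lemma gives
$$\liminf_{R\to\infty}L^{0.141}\,\mathcal D_R(x)=0\qquad\text{for a.e. }x\in\Gamma.\tag{5.2}$$

Fix such a point $x$, at which Lemma 3.3 also holds for all the countably many subdivisions involved. If $a^F(x)>0$, fix $M\in(0,a^F(x))$. From now on constants may depend on $x$ and $M$, and $R$ is large. Let $j_0$ be the first index with $a_j\ge e^{-2L}$, and let $j_*$ be the first index with $a_j>M$. Then $j_0\le j_*$ and $t_{j_*}\le t$. We denote by $d_j$ the $j$-th summand of $\mathcal D_R(x)$.

*Step 1: birth of the crack.* If $V_0(x)>0$, then $j_0=0$ and $Y_{j_0}=0$. Otherwise $m_0=0$. In that case we use $m_j-m_{j-1}\le\kappa b_j/q+d_j$ for $j<j_0$, and $m_{j_0}-m_{j_0-1}\le g(b_{j_0})+d_{j_0}$. Since $a_{j_0-1}/q\le e^{-L}$, in both cases
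$$Y_{j_0}\le\kappa e^{-L}+\sum_{j\le j_0}d_j.$$

*Step 2: the recursion.* For $j_0\le j<j_*$ we have
$$Y_{j+1}\le(1+K_j\omega_j)\,Y_j+r_j+d_{j+1},\qquad r_j:=\delta\big((1-\varepsilon)a_j,b_{j+1}\big)-\delta(a_j,b_{j+1})\ge0.$$
By concavity,
$$\sum_{j=j_0}^{j_*-1}\delta\big((1-\varepsilon)a_j,b_{j+1}\big)\le\frac{g((1-\varepsilon)a_{j_*})-g((1-\varepsilon)a_{j_0})}{1-\varepsilon}\le\frac{g(a_{j_*})}{1-\varepsilon}-g(a_{j_0}).$$
Hence $\sum_jr_j\le C/L$, and
$$Y_{j_*}\le\Pi\cdot\big(\mathcal D_R(x)+C/L\big),\qquad\Pi:=\prod_{j=j_0}^{j_*-1}(1+K_j\omega_j)\le\prod_{j=j_0}^{j_*-1}(1+\omega_j)^{K_j}.\tag{5.3}$$

*Step 3: the amplification.* We have $1+\omega_j\le G(a_{j+1})/G(a_j)$. For the last factor we use instead
$$(1+\omega_j)\,G(a_j)\le G(M)+\kappa\,G(M)/g(M)=:C_M.$$
Thus a product of consecutive factors $1+\omega_j$, starting at the index $i$, is at most $C_M/G(a_i)$.

By (g2), $\chi(d)\ge(1-1/|\log d|)\,g(d)$ for $d\le\xi_0$. Since $g/G$ is nonincreasing and $a_j/L\le M/L$, it follows that
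$$K_j\le(2+o(1))\,\frac{G(a_j)}{G(a_j/L)}\qquad\text{as }R\to\infty,\text{ uniformly in }j.$$
We distinguish two groups of indices.

- If $a_j\le1/L$, then $|\log(a_j/L)|\le2|\log a_j|$. Hence $K_j\le2^{16/15}+o(1)\le2.1$. These indices contribute to $\Pi$ a factor at most $\big(C_M/G(e^{-2L})\big)^{2.1}\le CL^{0.14}$.
- If $1/L<a_j\le M$, then $K_j\le C(\log L)^{1/15}$. These indices contribute a factor at most $\big(C_M/G(1/L)\big)^{C(\log L)^{1/15}}=L^{o(1)}$.

So $\Pi\le L^{0.141}$ for large $R$. By (5.2) and (5.3), $\liminf_{R\to\infty}Y_{j_*}=0$.

Under (g2′) and $p=2$ we have $G\ge1$ and $K_j\le2\kappa/g(0^+)$, so $\Pi$ is bounded. The same conclusion then follows from $\liminf_R\mathcal D_R(x)=0$.

*Step 4: conclusion.* Fix $\varepsilon'\in(0,1)$ and $M'>M$. We apply (3.6) at time $t_{j_*}$, with $a=\min\{a_{j_*},M'\}$. Since $g(a)\omega(a,b)\le\kappa$,
$$\phi(t;x,b)\le\phi(t_{j_*};x,b)\le\delta\big((1-\varepsilon')M,b\big)+\frac{2\kappa}{\chi(\varepsilon'M/2)}\big(Y_{j_*}+\kappa-g(M')\big).$$
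We let, in this order, $R\to\infty$ along a suitable sequence, $M'\to\infty$, $\varepsilon'\to0$, and $M\uparrow a^F(x)$. This gives $\phi(t;x,b)\le\delta(a^F(x),b)$. The same inequality is trivial if $a^F(x)=0$. There are countably many sets $F$, so the proposition follows. $\square$

**Corollary 5.3.** *For every $t\in D$ and every $\varphi\in\mathscr V_0$,*
$$0\le\int Q(\sigma(t),\nabla\varphi)\,dx+\int\delta(a(t),|[\varphi]|)\,d\mathcal H.$$

*Proof.* Given $\varepsilon>0$, choose a finite disjoint union of sheets $A\subset J_\varphi$ with $\int_{J_\varphi\setminus A}g(|[\varphi]|)\,d\mathcal H\le\varepsilon$. By Proposition 5.1 we may apply Lemma 3.2 with
$$v_k=\varphi,\qquad\psi_k=\delta(V_k(t),\cdot),\qquad h=\delta(a(t),|[\varphi]|).$$
Test (4.1) with the resulting functions $\widetilde v_k$. In the limit $k\to\infty$, the surface term is at most $\int h\,d\mathcal H+(2+\kappa)\varepsilon$. Moreover, $\limsup_k\|\nabla\widetilde v_k-\nabla\varphi\|$ tends to $0$ with $\varepsilon$. We conclude by (4.5). $\square$

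## 6. PROOF OF THE MAIN RESULT

*Proof of Theorem 2.2.* The discrete evolutions exist by Proposition 4.1. Take $D$ and the subsequence as in Section 5.

*Step 1: times in $D$.* For $t\in D$ let $u(t):=z(t)+w(t)$. Then $u(0)=u_0$ and $\nabla u(t)=\sigma(t)$ in $\Omega$. Set
$$V^D(t):=\sup\{V_u^F:\ F\subset D\cap[0,t]\}\le a(t).$$
Since $\delta$ is nonincreasing in its first variable, Corollary 5.3 gives (GS) with $V^D(t)$ in place of $V_u(t)$. By (3.10),
$$g(V^D(t))\,\mathcal H\le\mu(t).\tag{6.1}$$

Let $0=t_0<\dots<t_J=t$ be the points of $(F_N\cap[0,t])\cup\{t\}$. We test stability at $t_{j-1}$ with $\varphi=z(t_j)-z(t_{j-1})$, and use $V^D(t_{j-1})+|[\varphi]|\le V^D(t_j)$. Summing over $j$, we get
$$\tfrac12\|\sigma(t)\|^2+\int g(V^D(t))\,d\mathcal H\ge\mathcal E_0+\sum_j\int_{t_{j-1}}^{t_j}\langle\sigma(t_j),\nabla\dot w(r)\rangle\,dr-\frac CN.$$
By (4.5), the sum converges to $\int_0^t\langle\sigma,\nabla\dot w\rangle\,dr$ as $N\to\infty$. On the other hand, (4.2) and dominated convergence give
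$$\limsup_k\tfrac12\|\sigma_k(t)\|^2+\mu(t)(\overline\Omega)\le\mathcal E_0+\int_0^t\langle\sigma,\nabla\dot w\rangle\,dr.\tag{6.2}$$
Comparing these two inequalities with (6.1), we see that equality holds in (6.1). We also obtain (EB) with $V^D(t)$ in place of $V_u(t)$.

*Step 2: the other times.* For $t\in[0,T]$ put $D_t:=D\cup\{t\}$. If $t\notin D$, we extract a further subsequence which has the properties listed in Section 5 for the set $D_t$, keeping the limits already chosen on $D$. This defines $u(t)$, with $\nabla u(t)=\sigma(t)$.

Step 1 applies to $D_t$. Hence (GS) and (EB) hold at every time $t$ with $W(t):=V^{D_t}(t)$ in place of $V_u(t)$, and
$$g(V^{D_t}(s))\,\mathcal H=\mu(s)=g(W(s))\,\mathcal H\qquad\text{for }s\in D_t.$$
It follows that, whenever $s<s'$ and at least one of the two times lies in $D$,
$$g\big(W(s)+|[u(s')-u(s)]|\big)\le g(W(s'))\quad\text{a.e.}\tag{6.3}$$

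By (g1), $g$ is strictly increasing until it reaches $\kappa$. Therefore
$$g(a)\le g(a')\ \Longrightarrow\ g(a+b)\le g(a'+b)\quad\text{for every }b\ge0.\tag{6.4}$$
Every finite set $F\subset[0,t]$ can be refined to a subdivision of $[0,t]$ in which, of any two consecutive points, at least one lies in $D$. By induction, (6.3) and (6.4) give $g(V_u^F)\le g(W(t))$ a.e.

So $V_u(t)$ is well defined. Since $W(t)\le V_u(t)$, we conclude that $g(V_u(t))=g(W(t))$ a.e. By (6.4), conditions (GS) and (EB) hold with $V_u(t)$. Thus $u$ is a quasistatic evolution, and $\mu(t)=g(V_u(t))\mathcal H$ for every $t$.

*Step 3: convergence and continuity.* Inequality (6.2) holds for every $t$ along the subsequence fixed at the beginning. Together with (EB), it gives $\limsup_k\|\sigma_k(t)\|\le\|\sigma(t)\|$. Hence the convergence in (4.5) is strong. Finally, for $s<t$,
$$\|\nabla u(t)-\nabla u(s)\|^2+\int\big|g(V_u(t))-g(V_u(s))\big|\,d\mathcal H\le C\big(\Lambda(t)-\Lambda(s)\big),$$
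and the monotone function $\Lambda$ has at most countably many jumps. $\square$

It remains to justify the example with Dugdale's law.

*Proof of Proposition 2.3.* Let $\lambda\in[1,2]$ and $u\in\mathscr A(\lambda x_n)$. Let $\hat u$ be the truncation of $u$ at the levels $\pm\lambda\varrho$ in $\Omega$, extended by $\lambda x_n$ to the rest of $\mathbb R^n$. Its jumps satisfy $|[\hat u]|\le\min\{|[u]|,\xi_1\}\le g(|[u]|)$. Since $\hat u-\lambda x_n$ has compact support, $D_n\hat u(\overline\Omega)=\lambda|\Omega|$. Therefore
$$\begin{aligned}\tfrac12\|\nabla u\|^2+\int g(|[u]|)\,d\mathcal H&\ge\tfrac12\|\nabla\hat u\|^2+|D^s\hat u|(\overline\Omega)\\&=\big(\lambda-\tfrac12\big)|\Omega|+\tfrac12\|\nabla\hat u-e_n\|^2+\big(|D^s\hat u|-D_n^s\hat u\big)(\overline\Omega).\end{aligned}\tag{6.5}$$
For $\lambda=1$ this proves that $(u_0,V_0)$ is globally stable.

Suppose that $u$ is a quasistatic evolution. Let $\zeta\in C_c^\infty(\Omega;[0,1])$ and $\tau,q>0$. We test (GS) with $u(t)+\varphi$, where
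$$\varphi:=-\tau\zeta\,\big(x_n-q\lfloor x_n/q\rfloor\big).$$
As $q\to0$, we have $\nabla\varphi\to-\tau\zeta e_n$ in $L^2$ and $\int|[\varphi]|\,d\mathcal H\to\tau\int\zeta\,dx$. Since $\delta(a,b)\le b$, we obtain
$$\tau\int\zeta\,\partial_nu(t)\,dx\le\tau\int\zeta\,dx+\tfrac12\tau^2|\Omega|.$$
Dividing by $\tau$, and letting $\tau\to0$ and $\zeta\uparrow1$, we find $\langle\nabla u(t),\nabla\dot w(t)\rangle\le|\Omega|$.

By (EB), the energy at $t=1$ is then at most $\frac32|\Omega|$. Since $V_u(1)\ge|[u(1)]|$, the last two terms in (6.5) must vanish for $u=u(1)$ and $\lambda=2$. So $\nabla\hat u=e_n$ in $\Omega$, and $D^s\hat u$ is parallel to $e_n$. In particular $D_1\hat u=0$ in $\mathbb R^n$. As $\hat u=2x_n$ outside $\Omega$, this forces $\hat u=2x_n$ everywhere, which contradicts $\nabla\hat u=e_n$ in $\Omega$. $\square$
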